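\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{babel}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Boundary value problems on domains in Sierpinski gaskets]{A short solution of the boundary value problems on half, upper and lower domains in Sierpinski gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Qiu found explicit Poisson formulas for the half, upper and lower domains in the level-$l$ Sierpinski gaskets $\SG_l$, and two-sided energy estimates for the first two types. We give one short proof for all three types, every $l\geq2$ and every position of the horizontal cut. The maximum principle provides the boundary measure, and one finite linear system identifies it. Completing a square in the same system gives an exact formula for the energy, which implies the known estimates and also covers lower domains.
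\end{abstract}
\maketitle

\section{Introduction}

An explicit solution of a \textit{Dirichlet problem} should answer two questions. Against which measure must the boundary values be integrated to give the value at an interior point? And which boundary values give a solution of finite energy? On the disk the answers are the formulas of Poisson and Douglas. Kigami's Laplacian [Ki1] allows us to ask the same questions for subsets of fractals.

For the part of the Sierpinski gasket $\SG$ above a horizontal line, they were studied by Strichartz [S1], Owen and Strichartz [OS], and Guo, Kogan, Qiu and Strichartz [GKQS]. Li and Strichartz [LS] treated the left half of $\SG$. Cao and Qiu [CQ] then obtained explicit extension algorithms for the \textit{half}, \textit{upper} and \textit{lower domains} of $\SG_l$, and energy estimates for the half and upper domains. This is the result we reprove. Their proofs are written out for $\SG_3$ or $\SG$ and outlined for other $l$. Later Gu and Qiu [GQ] described hitting probabilities by products of flux transfer matrices, and estimated energies, on domains with graph-directed boundary in general p.c.f.\ sets. They work on the completion of the domain in its resistance metric. Their hypothesis permits only finitely many shapes, which for a horizontal cut means a rational height.

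The central step of [CQ] expresses the normal derivative of a solution at a corner as an integral of its boundary values. It is carried out separately for each type of domain. A measure is built from the fluxes of a special harmonic function, the Gauss--Green formula is taken to the limit twice, and the data are approximated by piecewise constant functions. The energy estimates then need two further arguments, one of which constructs an energy-orthogonal family of harmonic Haar functions.

We reverse the order. The normal derivative depends monotonically on the boundary values, so \textit{some} measure represents it. Once this is known, the matching conditions at the first level form a closed finite system, and the measure can be read off from that system. No convergence of fluxes has to be proved. The same system splits the energy into nonnegative terms, one for each cell crossed by the cut.

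The first-level matching equations and the transfer matrices are those of [CQ]; see also [GQ]. Replacing a subnetwork by a conductance and a voltage source is the classical Helmholtz--Th\'evenin principle. Our energy formula is analogous to Kigami's explicit description of the boundary form of a random walk on a tree [Ki2], and Kigami and Takahashi [KT] studied $\SG$ minus its bottom line from that viewpoint. Truncation and the discrete Hardy inequality, each used once below, are standard devices. No result of [CQ], [GQ], [Ki2] or [KT] is used.

\subsection{Preliminaries and the solvability of Dirichlet problems}

Fix $l\geq 2$ and draw $K=\SG_l$ with height $1$, top corner $q_0$, left corner $q_1$ and right corner $q_2$. Put $V_0=\{q_0,q_1,q_2\}$. The $1$-cells $F_iK$ form rows $0,\dots,l-1$, counted from the top, and $F_iq_i=q_i$ for $i\leq2$. In $\SG_3$ the rows are $(F_0)$, $(F_5,F_4)$, $(F_1,F_3,F_2)$. Let $\E$ be the standard energy and $r\in(0,1)$ its renormalization factor, so $r=\frac35$ for $\SG$ and $r=\frac7{15}$ for $\SG_3$. We use these textbook facts [Ki1, S2].

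\begin{itemize}
\item The space $dom\,\E$ is dense in $C(K)$. With the squared norm $\E(u)+u(q_0)^2$ it is a Hilbert space continuously embedded in $C(K)$.
\item A harmonic function on an $n$-cell is determined by its values at the corners $x,y,z$. Its energy is $r^{-n}$ times the sum of the three squared differences, and its normal derivative at $x$ is $r^{-n}\big(2u(x)-u(y)-u(z)\big)$.
\item Let $\Omega\subset K\setminus V_0$ be open. A function $u\in C(\bar\Omega)$ is harmonic in $\Omega$ if and only if it is harmonic on every cell that lies in $\Omega$ except possibly for its corners, and its normal derivatives at each vertex in $\Omega$ add up to zero (the \textit{matching condition}). Such a function attains its extrema on $\partial\Omega$.
\end{itemize}

From now on $\Omega$ is the part of $K\setminus V_0$ strictly on one side of a line. We write $\partial\Omega=B\cup X$, where $X$ is the part of $\bar\Omega$ on the line.
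\begin{itemize}
\item The \textit{half domain} lies to the left of the vertical axis, and $B=\{q_1\}$.
\item The \textit{upper domain} lies above the horizontal line at depth $\lambda\in(0,1]$ below $q_0$, and $B=\{q_0\}$.
\item The \textit{lower domain} lies below the horizontal line at depth $\lambda\in[0,1)$, and $B=\{q_1,q_2\}$.
\end{itemize}
A \textit{solution} with data $(a,f)\in\R^B\times C(X)$ is a function $u\in C(\bar\Omega)$ with
\begin{equation}\label{D}
\Delta u=0\text{ in }\Omega,\qquad u|_B=a,\qquad u|_X=f.
\end{equation}
Its normal derivatives at the points of $B$ form a vector $\partial u\in\R^B$. We write $h^a$ for the solution with data $(a,0)$.

\medskip
\textbf{Proposition 1.1.} \textit{Problem \eqref{D} has exactly one solution.}

\textit{Proof.} This is the usual argument, as in [CQ]. If the data extend to $dom\,\E$, the extension of least energy exists by orthogonal projection and is harmonic in $\Omega$. Such data are dense. The maximum principle gives uniqueness, and lets us pass to uniform limits.\hfill$\square$

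\medskip
Each domain consists of whole $1$-cells and copies of one domain $\Omega'$ of the same type. We mark the objects belonging to $\Omega'$ by a prime. Thus
\begin{equation}\label{dec}
\bar\Omega=O\cup\bigcup_{i\in I}F_i\bar\Omega',\qquad X=P\cup\bigcup_{i\in I}F_iX',\qquad P=O\cap X.
\end{equation}
For the half domain, $\Omega'=\Omega$, the set $I$ labels the $1$-cells centered on the axis, $O$ is the union of those to the left of it, and $P$ is finite and nonempty. For a horizontal cut, write $l\lambda=e+\lambda'$ with $e\in\{0,\dots,l-1\}$ and $\lambda'$ in the same range as $\lambda$. Then $\Omega'$ has depth $\lambda'$, the set $I$ labels row $e$, $O$ is the union of the rows above (respectively below) it, and $P=\emptyset$. In every case $O$ is either empty, or connected and contains all the sets $F_iB$.

Iterate \eqref{dec}, with $\Omega^{(0)}=\Omega$ and $\Omega^{(n+1)}=(\Omega^{(n)})'$. Put
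\[
W_n=I^{(0)}\times\dots\times I^{(n-1)},\qquad W_*=\bigcup_{n\geq0}W_n,\qquad A_n=\bigcup_{w\in W_*,\,|w|<n}F_wO^{(|w|)}.
\]
For $w\in W_n$ write $X_w=F_wX^{(n)}$ and $v_w=v\circ F_w|_B\in\R^B$. If $u$ is a solution, then $u\circ F_w$ is the solution on $\Omega^{(n)}$ with data $(u_w,f\circ F_w)$.

We regard each cell of $F_wO^{(|w|)}$ as a triangle with edges of conductance $c_{xy}=r^{-|w|-1}$. We let $\E_{A_n}(u,v)$, $\E_O=\E_{A_1}$ and $\E_\Omega(u,v)$ be the sums of $c_{xy}(u(x)-u(y))(v(x)-v(y))$ over the corresponding edges. For a solution, $\E_\Omega(u)=\lim\E_{A_n}(u)$ is the usual energy.

Let $N_n$ consist of the corners of the triangles in $A_n$ and the points of $F_wB$, $w\in W_n$, and put $N=N_1$. Let $\phi$ be a function on $N_n$ that vanishes at the points of $X$. Multiplying the matching conditions by $\phi$ and adding gives the finite Gauss--Green formula
\begin{equation}\label{GG}
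\langle\partial u,\phi|_B\rangle=\E_{A_n}(u,\phi)+r^{-n}\sum_{w\in W_n}\langle\partial(u\circ F_w),\phi_w\rangle .
\end{equation}
For a symmetric matrix $C$ we write $C[b]=\langle Cb,b\rangle$. The constants in $\asymp$ depend only on $l$.

\subsection{The organization of the paper}
Section 2 proves the extension algorithm and the energy formula for all the domains at once. Sections 3, 4 and 5 evaluate them on half, upper and lower domains. Together these give Theorems 2.1--2.3, 3.4, 3.6, 3.10 and 4.5--4.7 of [CQ] and their versions for $\SG_l$. We do not revisit the side results of [CQ] on constant strings of digits and on the Dirichlet to Neumann map of half of $\SG$.

\section{Dirichlet problem on the three types of domains in $\SG_l$}

\subsection{Extension Algorithm}
Define the matrix $\Lambda$ by $\Lambda a=\partial h^a$.

\medskip
\textbf{Lemma 2.1.} \textit{The matrix $\Lambda$ is symmetric and $\Lambda\geq\Id$. There is a column $\omega=(\omega_q)_{q\in B}$ of probability measures on $X$ such that every solution satisfies}
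\begin{equation}\label{flux}
\partial u=\Lambda(a-m),\qquad\text{\textit{where} } m=\int_Xf\,d\omega .
\end{equation}

\textit{Proof.} Each $q\in B$ is a corner of a small cell on which all solutions are harmonic. Hence
\begin{equation}\label{sign}
u\geq0\text{ and }u(q)=0\quad\Longrightarrow\quad\partial u(q)\leq0 .
\end{equation}
By the maximum principle and the Riesz representation theorem, $\partial u=\Lambda a-\int f\,d\nu$ for a column $\nu$ of finite positive measures.

Let $g$ be harmonic on $K$ with $g|_{V_0}=\delta_q$. Applying \eqref{sign} to $h^{\delta_q}$ and to $g-h^{\delta_q}$ shows that the diagonal entries of $\Lambda$ are at least $2$ and the other entries lie in $[-1,0]$. If $B$ has two points, $\Lambda$ is symmetric by reflection. So $\Lambda\geq\Id$, and $\Lambda^{-1}$ has nonnegative entries. Put $\omega=\Lambda^{-1}\nu$. The solution $u\equiv1$ shows that each $\omega_q$ has mass $1$.\hfill$\square$

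\medskip
For $w\in W_n$ put $m_w=\int f\circ F_w\,d\omega^{(n)}$. Apply \eqref{flux} to $u$ and to each $u\circ F_i$, and substitute in \eqref{GG} with $n=1$. For every $\phi\in\R^N$ that vanishes on $P$ we get
\begin{equation}\label{key}
\langle\Lambda(a-m),\phi|_B\rangle=\E_O(u,\phi)+r^{-1}\sum_{i\in I}\langle\Lambda'(u_i-m_i),\phi_i\rangle .
\end{equation}
Everything below comes from choosing $\phi$ in this identity.

For a positive definite matrix $C$, define a form on $\R^N$ and a matrix $T(C)$ by
\[
E_C(v)=\E_O(v)+r^{-1}\sum_{i\in I}C[v_i],\qquad T(C)[a]=\min\{E_C(v):v|_B=a,\ v|_P=0\}.
\]
Both are positive definite, since $O$ is empty or connected and contains the $F_iB$. The map $T$ is rational and depends only on $l$, the type of the domain and the digit $e$. Write $x\sim y$ for the edges of $O$.

\medskip
\textbf{Theorem 2.2. (Extension Algorithm)} \textit{(a) The values of $u$ on $N$ are uniquely determined by $u|_B=a$, $u|_P=f|_P$ and the linear equations
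\begin{equation}\label{sys}
\sum_{y\sim x}\big(u(x)-u(y)\big)+\sum_{i\in I,\,q\in B:\ F_iq=x}\big(\Lambda'(u_i-m_i)\big)(q)=0,\qquad x\in N\setminus(B\cup P).
\end{equation}}

\textit{(b) $\Lambda=T(\Lambda')$.}

\textit{(c) Solve \eqref{sys} with $f=0$ to obtain the matrices $H_i:a\mapsto (h^a)_i$. Put $M_i=r^{-1}\Lambda'H_i\Lambda^{-1}$ and, for the half domain, $\kappa_p=(r\Lambda)^{-1}\sum_{y\sim p}h^1(y)$. Then
\begin{equation}\label{rec}
m=\sum_{p\in P}\kappa_pf(p)+\sum_{i\in I}M_i^{t}m_i,\quad\text{that is,}\quad
\omega=\sum_{p\in P}\kappa_p\delta_p+\sum_{i\in I}M_i^{t}(F_i)_*\omega'.
\end{equation}}

\textit{Proof.} (a) Take $\phi=\delta_x$ in \eqref{key}. The matrix of the system is that of a restriction of $rE_{\Lambda'}$, so it is invertible.

(b) For $f=0$, \eqref{key} reads $E_{\Lambda'}(h^a,\phi)=\langle\Lambda a,\phi|_B\rangle$. Thus $h^a$ is orthogonal to the functions vanishing on $B\cup P$. It is therefore the minimizer defining $T(\Lambda')[a]$, and $\phi=h^a$ shows that the minimum is $\Lambda[a]$.

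(c) Let $u$ have data $(0,f)$ and take $\phi=h^b$. Then
\[
\langle\Lambda m,b\rangle=-E_{\Lambda'}(u,h^b)+r^{-1}\sum_{i\in I}\langle m_i,\Lambda'H_ib\rangle .
\]
By the orthogonality just noted, we may replace $u$ on the right by $\sum_pf(p)\delta_p$. So $-E_{\Lambda'}(u,h^b)=r^{-1}\sum_pf(p)\sum_{y\sim p}h^b(y)$. As $\Lambda b$ is arbitrary, \eqref{rec} follows.\hfill$\square$

\medskip
Part (a) gives $u$ on $O$, and the data of each $u\circ F_i$. Repeating it expresses $u$ at any vertex in $\Omega$ as a finite linear combination of the entries of $a$, the values $f(F_wp)$ and the integrals $m_w$. This is the Poisson formula. In Sections 3--5 we obtain $\omega$ by iterating \eqref{rec}.

\medskip
\textbf{Remark.} If $B$ is one point, the $\kappa_p$ and $M_i$ are nonnegative numbers, and their sum is $1$ (take $f\equiv1$). By \eqref{sys}, a zero of $h^1$ in $N\setminus(B\cup P)$ spreads to all its neighbors, whereas $h^1=1$ on $B$. Since $O$ is connected or empty, some $\kappa_p$ is positive for the half domain, and every $M_i$ is positive for an upper domain.

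\medskip
The matrix $\Lambda$ is computed from the digits of $\lambda$ as follows.

\medskip
\textbf{Theorem 2.3.} \textit{For any symmetric matrices $C_n\geq c\,\Id$, where $c>0$ is fixed,}
\[
\Lambda=\lim_{n\to\infty}T^{(0)}\circ T^{(1)}\circ\dots\circ T^{(n-1)}(C_n).
\]

\textit{Proof.} Evaluated at $a$, the $n$-th term is the minimum of
\[
\E_{A_n}(v)+r^{-n}\sum_{w\in W_n}C_n[v_w]
\]
over the functions on $N_n$ that equal $a$ on $B$ and vanish on $X$. Let $v^n$ be the minimizer. Fix $k$ such that the cells $F_wK$, $w\in W_k$, miss $B$, and let $n\geq k$. The competitor $\phi$ that equals $a$ on $B$ and $0$ elsewhere gives a value at most $2r^{-k}|a|^2$. Hence
\begin{equation}\label{small}
c\,|v^n_w|^2\leq 2r^{n-k}|a|^2\qquad(w\in W_n).
\end{equation}
Also $\max_{w\in W_n}|h^a_w|\to0$, by continuity. The difference $v^n-h^a$ vanishes on $B$ and $X$, and has the mean value property at the other points of $N_n\setminus\bigcup_{w\in W_n}F_wB$. So it tends to $0$ uniformly, by the discrete maximum principle. Finally, $v^n-\phi$ is an admissible variation, so the minimum equals $\E_{A_k}(v^n,\phi)$. This tends to $\E_{A_k}(h^a,\phi)$, which is $\Lambda[a]$ by \eqref{GG}.\hfill$\square$

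\subsection{Energy Estimate}
We first identify the energy pairing with $h^b$.

\medskip
\textbf{Lemma 2.4.} \textit{We have $\E_\Omega(h^b)=\Lambda[b]$, and $\E_\Omega(h^b,u)=\langle\partial u,b\rangle$ for every solution $u$ of finite energy. Every solution satisfies $\Lambda[a-m]\leq\E_\Omega(u)$.}

\textit{Proof.} Let $h=h^{\delta_q}\geq0$ and $\phi=\max(h-\varepsilon,0)$, with $0<\varepsilon<1$. As $\phi$ vanishes near $X$, \eqref{GG} with large $n$ gives $(1-\varepsilon)\partial u(q)=\E_\Omega(u,\phi)$. Along each edge, the increment of $\phi$ lies between $0$ and the increment of $h$, and tends to the latter as $\varepsilon\to0$. Fatou's lemma with $u=h$ gives $\E_\Omega(h)<\infty$. Dominated convergence then gives $\E_\Omega(h,u)=\partial u(q)$ whenever $\E_\Omega(u)<\infty$. The two identities follow by linearity. For the inequality take $b=a-m$: by \eqref{flux} and Cauchy--Schwarz, $\Lambda[b]=\E_\Omega(h^b,u)\leq\Lambda[b]^{1/2}\E_\Omega(u)^{1/2}$.\hfill$\square$

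\medskip
For $v\in\R^N$ put
\[
J(v)=\E_O(v)+r^{-1}\sum_{i\in I}\Lambda'[v_i-m_i],\qquad G=\min\{J(v):v|_P=f|_P\}.
\]
Thus $G$ is a quadratic form in the finitely many numbers $f(p)$ and $m_i(q)$. For $w\in W_n$, let $G_w$ be the same quantity for $f\circ F_w$ on $\Omega^{(n)}$.

\medskip
\textbf{Theorem 2.5.} \textit{For every solution, whether its energy is finite or not,}
\begin{equation}\label{energy}
\E_\Omega(u)=\Lambda[a-m]+\sum_{w\in W_*}r^{-|w|}G_w .
\end{equation}

\textit{Proof.} The solution $u^*=u-h^{a-m}$ has data $(m,f)$, so for it the left side of \eqref{key} is zero. This says that $J(u^*+\phi)=J(u^*)+E_{\Lambda'}(\phi)$ whenever $\phi|_P=0$. Therefore $J(u^*)=G$, and $\phi=h^{a-m}$ gives
\[
\E_O(u)+r^{-1}\sum_{i\in I}\Lambda'[u_i-m_i]=\Lambda[a-m]+G .
\]
Apply this to each $u\circ F_w$ with $|w|<n$, multiply by $r^{-|w|}$ and add. The sum telescopes to
\[
\E_{A_n}(u)+r^{-n}\sum_{w\in W_n}\Lambda^{(n)}[u_w-m_w]=\Lambda[a-m]+\sum_{|w|<n}r^{-|w|}G_w .
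\]
The left side is at least $\E_{A_n}(u)$. It is at most $\E_\Omega(u)$, by Lemma 2.4 applied to each $u\circ F_w$. Let $n\to\infty$.\hfill$\square$

\medskip
\textbf{Corollary 2.6.} \textit{For a half or upper domain, let $\sigma_w$ be the diameter of the set of numbers $f(F_wp)$ and $m_{wi}$, where $p\in P$ and $i\in I^{(|w|)}$. Then}
\[
\E_\Omega(u)\asymp\Lambda(a-m)^2+\sum_{w\in W_*}r^{-|w|}\sigma_w^2 .
\]

\textit{Proof.} It suffices to show $G\asymp\sigma_\emptyset^2$. If $O=\emptyset$, then $I$ has one element and both sides vanish. Otherwise, for the upper bound choose $v$ with $v|_P=f|_P$, $v_i=m_i$ and all other values equal to one of these numbers. For the lower bound, join any two points of $P\cup\bigcup_iF_iB$ by a path in $O$, and use $\Lambda'\geq1$ and Cauchy--Schwarz.\hfill$\square$

\section{Dirichlet problem on half domains}

\subsection{Extension Algorithm}
Here $h^1$ is the restriction of the harmonic function on $K$ with values $0,1,-1$ at $q_0,q_1,q_2$. So $\Lambda=3$ and $M_i=r^{-1}h^1(F_iq_1)$. By the Remark after Theorem 2.2, $\theta=\sum_iM_i<1$. After $n$ iterations of \eqref{rec} the remainder has mass $\theta^n$. With $M_w=M_{w_1}\cdots M_{w_n}$, we conclude that
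\begin{equation}\label{half}
\partial u(q_1)=3a-3\int_Xf\,d\omega,\qquad \omega=\sum_{w\in W_*}\sum_{p\in P}M_w\kappa_p\,\delta_{F_wp}.
\end{equation}

In $\SG_3$ we have $I=\{0,3\}$ and $P=\{p\}$ with $p=F_3q_0$. At $x=F_1q_2$, $y=F_1q_0$ and $z=F_0q_1$, the system \eqref{sys} is
\begin{gather*}
5u(x)-u(y)=a+3m_3,\qquad 5u(z)-u(y)=f(p)+3m_0,\\
4u(y)-u(x)-u(z)=a+f(p).
\end{gather*}
Its solution is
\begin{gather*}
u(x)=\frac{8a+2f(p)+m_0+19m_3}{30},\qquad u(z)=\frac{2a+8f(p)+19m_0+m_3}{30},\\
u(y)=\frac{2a+2f(p)+m_0+m_3}{6}.
\end{gather*}
Setting $a=1$ and $f=0$ gives $M_0=\frac17$, $M_3=\frac47$ and $\kappa_p=\frac27$. With Lemma 2.4, these are Theorems 2.1 and 2.2 of [CQ].

\subsection{Energy Estimate}
The means in Corollary 2.6 can be exchanged for point values.

\medskip
\textbf{Theorem 3.1.} \textit{On the half domain of $\SG_l$,}
\[
\E_\Omega(u)\asymp\sum_{p\in P}\big(a-f(p)\big)^2+\sum_{w\in W_*}r^{-|w|}\sum_{i\in I}\sum_{p,p'\in P}\big(f(F_wp)-f(F_{wi}p')\big)^2 .
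\]

\textit{Proof.} Put
\[
\tau_w=\max_{i,p,p'}|f(F_wp)-f(F_{wi}p')|,\qquad d_w=\max_p|m_w-f(F_wp)|.
\]
Let $\|d\|^2=\sum_wr^{-|w|}d_w^2$ and $(Sd)_w=\max_id_{wi}$, so that $\|Sd\|\leq\|d\|$. By \eqref{rec}, $m_w$ is a convex combination of the $f(F_wp)$ and the $m_{wi}$. This and the triangle inequality give
\[
d\leq\sigma,\qquad \tau\leq\sigma+Sd,\qquad \sigma\leq2(\tau+Sd),\qquad d\leq2\tau+\theta Sd .
\]
As $d$ is bounded, the last inequality iterates to $d\leq2\sum_{k\geq0}\theta^kS^k\tau$. This yields the Hardy inequality $\|d\|\leq2(1-\theta)^{-1}\|\tau\|$. Hence $\|\sigma\|\asymp\|\tau\|$. Moreover $|a-m|$ and $|a-f(p)|$ differ by at most $d_\emptyset\leq\|\sigma\|$. Now apply Corollary 2.6.\hfill$\square$

\section{Dirichlet problem on upper domains}

\subsection{Extension Algorithm}
Here $\Lambda$ is a number $\eta(\lambda)$, given by Theorem 2.3. For $w\in W_n$ put $M_w=M^{(n-1)}_{w_n}\cdots M^{(0)}_{w_1}$. Then \eqref{rec} gives $\omega=\sum_{w\in W_n}M_w(F_w)_*\omega^{(n)}$.

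Distinct pieces $X_w$, $w\in W_n$, can meet only if $\Omega^{(n)}$ has depth $1$, and then only at images of $q_1$ and $q_2$. These points carry no mass. Indeed, for $\lambda=1$, \eqref{rec} gives $\omega(\{q_j\})=M_j\,\omega(\{q_j\})$ for $j=1,2$, while $M_1=M_2\leq\frac12$ by symmetry. Therefore
\begin{equation}\label{upper}
\partial u(q_0)=\eta(\lambda)\Big(a-\int_Xf\,d\omega\Big),\qquad \omega(X_w)=M_w,
\end{equation}
and $m_w$ is the $\omega$-average of $f$ over $X_w$.

If $e=0$, then $\eta(\lambda)=r^{-1}\eta(\lambda')$ and $M_0=1$. For the other digits in $\SG_3$, write $t=\eta(\lambda')$ and $u_i=u(F_iq_0)$.

\textit{Case $e=1$.} The system \eqref{sys} consists of $(2+t)u_4-u_5=a+tm_4$ and its mirror image. Hence
\[
u_4+u_5=\frac{2a+t(m_4+m_5)}{1+t},\qquad u_4-u_5=\frac{t(m_4-m_5)}{3+t},
\]
and setting $f=0$ gives
\[
\eta(\lambda)=T(t)=\frac{15}7\cdot\frac{2t}{1+t},\qquad M_4=M_5=\frac12 .
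\]

\textit{Case $e=2$.} The system consists of
\begin{gather*}
4u_5-u_4-u_1-u_3=a,\qquad (2+t)u_1-u_3-u_5=tm_1,\\
(4+t)u_3-u_1-u_2-u_4-u_5=tm_3,
\end{gather*}
and the mirror images of the first two equations. Put $D=6+15t+3t^2$. Taking sums and differences of mirror equations, we find
\begin{align*}
u_1+u_2&=\big((12+2t)a+t(10+3t)(m_1+m_2)+8tm_3\big)/D,\\
u_3&=\big((6+2t)a+4t(m_1+m_2)+t(5+3t)m_3\big)/D,\\
u_4+u_5&=(2a+u_1+u_2+2u_3)/3,\\
u_1-u_2&=5(u_5-u_4)=5t(m_1-m_2)/(9+5t),
\end{align*}
and so
\[
\eta(\lambda)=T(t)=\frac{15}7\cdot\frac{t(18+4t)}{D},\qquad M_1=M_2=\frac{6+t}{18+4t},\qquad M_3=\frac{3+t}{9+2t}.
\]
With Theorem 2.3 and Lemma 2.4, these are Lemma 3.1 and Theorems 3.4 and 3.6 of [CQ], where the zero digits of $\lambda$ are skipped.

\subsection{Haar series expansion and energy estimate}
Let $\lambda=\sum_{n\geq1}e_nl^{-n}$ be the nonterminating expansion, so that $e_{n+1}$ is the digit $e$ of $\Omega^{(n)}$. Let $e_k$ be the first nonzero digit.

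In $\SG_3$ the Haar functions of [CQ] are the following functions, supported on $X_w$, $w\in W_n$. If $e_{n+1}=1$, then $\psi_w^{(1)}$ takes the values $1,-1$ on $X_{w5},X_{w4}$. If $e_{n+1}=2$, then on $X_{w1},X_{w2},X_{w3}$ the function $\psi_w^{(1)}$ takes the values $1,-1,0$, and $\psi_w^{(2)}$ takes the values $M_3^{(n)},M_3^{(n)},-2M_1^{(n)}$. Put $c_w^{(j)}=\int f\psi_w^{(j)}d\omega\big/\int(\psi_w^{(j)})^2d\omega$.

\medskip
\textbf{Theorem 4.1.} \textit{On the upper domains of $\SG_l$, uniformly in $\lambda$,
\[
\E_\Omega(u)\asymp r^{-k}(a-m)^2+\sum_{w\in W_*}r^{-|w|}\max_{i,j}(m_{wi}-m_{wj})^2 .
\]
In particular, for $\SG_3$,}
\[
\E_\Omega(u)\asymp\Big(\frac{15}7\Big)^{k}(a-m)^2+\sum_{n\geq0}\Big(\frac{15}7\Big)^{n+1}\sum_{w\in W_n}\sum_{j=1}^{e_{n+1}}|c_w^{(j)}|^2 .
\]

\textit{Proof.} If $e\geq1$, then $1\leq\eta(\lambda)\leq2r^{-1}$, by Lemma 2.1 and the competitor $\delta_{q_0}$ in Theorem 2.2(b). Each leading zero digit multiplies $\eta$ by $r^{-1}$. So $\eta(\lambda)\asymp r^{-k}$, and the first estimate is Corollary 2.6.

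The indicator of $X_w$ and the $\psi_w^{(j)}$ form an orthogonal basis of the functions on $X_w$ that are constant on each $X_{wi}$. Hence $m_{wi}=m_w+\sum_jc_w^{(j)}\psi_w^{(j)}|_{X_{wi}}$. If $e_{n+1}=1$, this gives $m_{w5}-m_{w4}=2c_w^{(1)}$. If $e_{n+1}=2$, it gives $m_{w1}-m_{w2}=2c_w^{(1)}$ and $\frac12(m_{w1}+m_{w2})-m_{w3}=c_w^{(2)}$. Thus $\sigma_w^2\asymp\sum_j|c_w^{(j)}|^2$.\hfill$\square$

\medskip
\textbf{Remark.} The theorem also holds for $f\in L^1(\omega)$, with $u$ defined by the extension algorithm. Each instance of \eqref{GG}, \eqref{flux} and \eqref{key} involves only finitely many $m_w$, so it survives approximation of $f$ in $L^1(\omega)$. The proofs in Section 2.2 use continuity at $X$ only for the functions $h^b$.

\section{Dirichlet problem on lower domains}

\subsection{Extension Algorithm}
Write $\Lambda=\begin{pmatrix}\eta_1&-\eta_2\\-\eta_2&\eta_1\end{pmatrix}$, and again put $M_w=M^{(n-1)}_{w_n}\cdots M^{(0)}_{w_1}$. The pieces $X_w$, $w\in W_n$, are disjoint, because $X^{(n)}$ contains neither $q_1$ nor $q_2$ and distinct $n$-cells have distinct top corners. So \eqref{rec} gives
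\begin{equation}\label{lower}
\partial u=\Lambda a-\int_Xf\,d(\Lambda\omega),\qquad \omega(X_w)=M_w^{t}\begin{pmatrix}1\\1\end{pmatrix}.
\end{equation}
The two entries of $\Lambda\omega$ are the measures $(\eta_1-\eta_2)\mu_j^\lambda$ of [CQ].

Now let $K=\SG$. Let $s=\eta_1-\eta_2$ and $t=\eta_1+\eta_2$ be the eigenvalues of $\Lambda$. Put $z=u(F_1q_2)$, and write $b^\pm=b(q_1)\pm b(q_2)$ for $b\in\R^B$.

\textit{Case $e=0$.} Here $u_0=(u(F_0q_1),u(F_0q_2))^t$, and \eqref{sys} reads
\[
4z=a^++u_0^+,\qquad 2u_0-a-(z,z)^t+\Lambda'(u_0-m_0)=0 .
\]
Hence
\[
u_0^+=\frac{3a^++2s'm_0^+}{3+2s'},\qquad u_0^-=\frac{a^-+t'm_0^-}{2+t'} .
\]
Setting $f=0$, we obtain $T$ and $M_0$:
\[
s=\frac{5s'}{3+2s'},\qquad t=\frac53\cdot\frac{3+2t'}{2+t'},\qquad (M_0b)^+=b^+,\qquad (M_0b)^-=\frac{t'b^-}{3+2t'} .
\]

\textit{Case $e=1$.} There is a single equation,
\[
2\eta_1'z=\eta_2'a^++(\Lambda'm_1)(q_2)+(\Lambda'm_2)(q_1).
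\]
Put $\rho=\eta_2'/(2\eta_1')$. Setting $f=0$, we obtain
\[
\eta_1=\tfrac53(\eta_1'-\rho\eta_2'),\quad \eta_2=\tfrac53\rho\eta_2',\quad
M_1=\begin{pmatrix}1&0\\-\rho&\rho\end{pmatrix},\quad M_2=\begin{pmatrix}\rho&-\rho\\0&1\end{pmatrix}.
\]
With Lemma 2.4 and Theorem 2.3, these are Theorems 4.5, 4.6 and 4.7(b) of [CQ].

\medskip
\textbf{Remark.} Their Theorem 4.7(a) follows too. By \eqref{sign} and the maximum principle, $\eta_1$ and $-\eta_2$ increase with $\lambda$. For $\lambda$ in a compact subset of $[0,1)$ we can fix $k$ in the proof of Theorem 2.3. With $C_n=\Lambda^{(n)}$ the minimizer there is $h^a$, so \eqref{small} gives $h^a_w=O(r^{n/2})$ for $w\in W_n$. Now $A_n$ is the closed lower domain of depth $\tilde\lambda=l^{-n}(\lfloor l^n\lambda\rfloor+1)$, and its cut boundary lies in $\bigcup_{w\in W_n}F_wB$. The maximum principle on $A_n$ gives $\Lambda(\lambda)-\Lambda(\tilde\lambda)=O(r^{n/2})$. So $\Lambda$ oscillates by $O(r^{n/2})$ on each closed $l$-adic interval of length $l^{-n}$, and is continuous.

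\subsection{Energy Estimate}
Theorem 2.5 characterizes finite energy on every lower domain of $\SG_l$, a case left open in [CQ]. In $\SG$ each term is a single square.

\medskip
\textbf{Theorem 5.1.} \textit{On a lower domain of $\SG$, formula \eqref{energy} holds with
\[
G_w=\frac{5t'}{6+4t'}\big(m_{w0}(q_1)-m_{w0}(q_2)\big)^2\quad\text{or}\quad
G_w=\frac{5s't'}{3(s'+t')}\big(m_{w1}(q_2)-m_{w2}(q_1)\big)^2,
\]
according as the digit $e$ of $\Omega^{(|w|)}$ is $0$ or $1$. Here $s'$ and $t'$ are the eigenvalues of $\Lambda^{(|w|+1)}$.}

\textit{Proof.} Take $w=\emptyset$, and note that $\Lambda'[b]=\frac12\big(s'(b^+)^2+t'(b^-)^2\big)$. If $e=0$, the two triangles of $O$ are in series. Minimizing $rJ$ over all variables except $v_0^-$ leaves $\frac34(v_0^-)^2+\frac{t'}2(v_0^--m_0^-)^2$. If $e=1$, minimizing $rJ$ over $v|_B$ leaves $\frac{s't'}{\eta_1'}\big((z-m_1(q_2))^2+(z-m_2(q_1))^2\big)$, where $z=v(F_1q_2)$. Minimize over the last variable and multiply by $r^{-1}=\frac53$.\hfill$\square$

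\end{document}
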